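\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\oD}{\overline{D}}
\newcommand{\oth}{\overline{\theta}}
\newcommand{\ok}{\overline{\kappa}}
\newcommand{\ox}{\overline{\xi}}
\newcommand{\p}{\partial}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\gf}{\mathfrak{g}^{\mathrm{fin}}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Symmetries and Integrals of the Supersymmetric KdV]{All Nonlocal Symmetries and Integrals of the $N=2$ $\alpha=1$ Supersymmetric KdV-hierarchy}
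\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal Symmetries, Conservation Laws, Recursion Operators, Loop Superalgebras, Poisson--Lie Groups}

\begin{abstract}
We determine all symmetries and integrals of the $N=2$ supersymmetric $\alpha=1$ KdV-equation that are built from iterated integrals. The symmetries form a twisted loop superalgebra of $gl(2|2)$, on which the Kersten--Sorin recursion operator acts as the square of the loop variable. The integrals are generated by free coordinates on a Poisson--Lie supergroup, and their bracket is given in closed form.
\end{abstract}
\maketitle

\section{Introduction}
The equation
\begin{equation}\label{kdv}
J_t=\bigl(J_{zz}+3J[D,\oD]J+J^3\bigr)_z
\end{equation}
is the member $\alpha=1$ of the family of KdV-equations attached to the $N=2$ superconformal algebra. Labelle and Mathieu \cite{LM} singled it out, and Popowicz \cite{Pop} found its Lax pair. The other two integrable members, $\alpha=-2$ and $\alpha=4$, have towers of nonlocal fermionic integrals \cite{DM}. For $\alpha=1$ no such tower was found, and Mathieu \cite{Mat} asked why. The missing integrals turned out to be nonpolynomial \cite{KK,SK1}.

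With their help Kersten and Sorin \cite{KS,SK} constructed, by computer, a recursion operator $\CR=J_2J_0^{-1}$. They exhibited sixteen symmetries and two layers of sixteen integrals each, and checked that $\CR$ connects the flows of orders $1,3,5,7$. They set aside the action of the symmetries on the nonlocal variables and postponed the Poisson algebra of the integrals. The later work known to us treats the bosonic limit \cite{KSY,KiK} and Darboux transformations \cite{YXL}, and does not return to these questions.

We settle them to all orders, and we prove that the resulting lists are complete within the class of formal series of iterated integrals.
\begin{itemize}
\item The symmetries form a twisted loop superalgebra of $gl(2|2)$. They are a free module of rank sixteen over $\mathbb R[\CR,\CR^{-1}]$ (Theorem \ref{t:sym}).
\item The only local symmetries of dimension greater than one are the Lax flows. In particular there are no higher local fermionic flows (Corollary \ref{c:loc}).
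\item The integrals are generated by algebraically independent Hamiltonians, sixteen in each of infinitely many layers. Their Poisson algebra is that of a Poisson--Lie supergroup (Theorem \ref{t:int}).
\end{itemize}
From \cite{KS,SK} we take only the formula for $J_0^{-1}$. We factorize it and prove the recursion property by hand.

Several ideas are borrowed. Operators containing $\theta$ were dressed in \cite{DGS} for the $N=2$ KP and Toda chain hierarchies, and loop superalgebras of symmetries of constrained super-KP hierarchies appear in \cite{NP}. Our involution imitates the BKP reduction \cite{DJKM}; see also \cite{DG} for the Lax formalism of the $\alpha=1$ family. Identity \eqref{key} is of the type used in \cite{GKS}, and the symbolic method is that of \cite{SW,MN}. The link between dressing, nonlocal integrals and Poisson--Lie groups goes back to \cite{STS,FF}.

Section 2 describes the nonlocal setting and the loop superalgebra. Section 3 contains the results for \eqref{kdv} and their proofs, and Section 4 the conclusions. One computation is placed in Section 5, the Appendix.

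\section{Nonlocal Setting}
\subsection{Superfields}
Let $\p=\p_z$, $D=\p_\theta-\half\oth\p$ and $\oD=\p_{\oth}-\half\theta\p$. Then $D^2=\oD^2=0$ and $\{D,\oD\}=-\p$. Put
\[
K=[D,\oD],\qquad \Pi=K\p^{-1},\qquad M=K+J.
\]
We have $\Pi^2=1$, $DK=-KD=\p D$, $\oD K=-K\oD=-\p\oD$, and
\begin{equation}\label{leib}
K(fg)=(Kf)g+fKg+2(-1)^{|f|}\bigl(Df\,\oD g-\oD f\,Dg\bigr).
\end{equation}
Transposition refers to $\int dZ=\int dz\,\p_\theta\p_{\oth}$. It reverses the signs of $\p,D,\oD,\Pi$ and fixes $K$. The \emph{mirror} $\theta\leftrightarrow\oth$, $J\to-J$ preserves \eqref{kdv} and reverses the sign of $M$.

Fields take values in a Grassmann algebra with as many generators as needed. Odd symmetries and operators are made even by odd constant factors. Bases and ranks refer to the underlying real superspaces.

The second Hamiltonian structure is
\[
J_2G=\half KG_z+(JG)_z+\oD J\,DG+DJ\,\oD G.
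\]
The operator $\Gamma_G=G\p-(DG)\oD-(\oD G)D$ satisfies $\Gamma_G^T=-\Gamma_G$ and
\begin{equation}\label{cov}
M(\Gamma_G-\half G_z)=(\Gamma_G+\half G_z)M-(J_2G).
\end{equation}
On a chiral field $u$ (that is, $Du=0$) this follows from \eqref{leib}, because $\Gamma_Gu=-D(G\oD u)$ is again chiral. The antichiral case is the mirror image, and every field is a sum of the two kinds.

\subsection{Nonlocalities}
Let $\CS$ be the space of superfields with Schwartz components. Let $\CO$ consist of those whose $z$-derivative lies in $\CS$, and $\CO_0\subset\CO$ of those vanishing at $z=-\infty$. We take $J\in\CS$. On fields, $\p^{-1}$ means $\int_{-\infty}^z$. With $P=\p^{-1}J$, the operators $(\p\pm2J)^{-1}=e^{\mp2P}\p^{-1}e^{\pm2P}$ map $\CS$ to $\CO_0$.

Let $\CN_n$ be spanned by the expressions of degree $n$ obtained from the four components of $J$ by products, $\p$ and $\p^{-1}$, with $\theta,\oth$ allowed in the coefficients. Put $\CN=\prod_{n\ge1}\CN_n$. This class contains all nonlocal variables of \cite{SK}.

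Polarize an element of $\CN_n$ and evaluate it on fields $a_i(\theta,\oth)e^{k_iz}$ with $k_i>0$. The result is $e^{z\sum k_i}$ times a rational function of the $k_i$, the \emph{symbol}. We identify elements of $\CN$ with their symbols. Values at $z$ depend only on $J$ to the left of $z$, so identities proved for $J\in\CS$ hold for symbols. Two properties will be used.
\begin{itemize}
\item[(N1)] A symbol is a sum of fractions. Each denominator is a product of sums $\sum_{i\in I}k_i$ over sets $I$ that are pairwise nested or disjoint.
\item[(N2)] Let $E$ be the derivation with $EJ=J_{zzz}$. Then $E-\p^3$ multiplies symbols by $\sum k_i^3-(\sum k_i)^3$, which is zero for $n=1$ and nonconstant for $n\ge2$.
\end{itemize}
An element $Y\in\CN$ defines a derivation $\delta_Y$ by $\delta_YJ=Y$, and $[Y,Y']=\delta_YY'-\delta_{Y'}Y$. We call $Y$ a \emph{symmetry} if it commutes with the right-hand side of \eqref{kdv}.

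Similarly, let $\CI_n$ be spanned by the functionals of degree $n$ of the form
\[
\int_{z_1<\dots<z_r}f_1(z_1)\cdots f_r(z_r)\,dz_1\cdots dz_r,
\]
where the $f_i$ are differential polynomials in the components of $J$ without constant term. Put $\CI_0=\mathbb R$. An \emph{integral} is an element of $\CI=\prod_{n\geq0}\CI_n$ conserved by \eqref{kdv}.

\subsection{Pseudodifferential operators}
We use formal series, of order bounded above and with coefficients in $\CO$, in the monomials $\p^n,K\p^{n-1}$ (of order $n$) and $D\p^n,\oD\p^n$ (of order $n+\half$). We write $A_+$ for the differential part, $A_-=A-A_+$ and $A_z=[\p,A]$. The coefficient of $\Pi$ is $\res A$, so that $A_-=(\res A)\Pi+{}$terms of negative order. Transposition commutes with $A\mapsto A_\pm$, and $\res A^T=-\res A$.

In components these operators are $(2|2)\times(2|2)$ matrices, and
\[
K=2\p_\theta\p_{\oth}+h\p-\half\theta\oth\p^2,\qquad h=\theta\p_\theta-\oth\p_{\oth}.
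\]
Hence $\p_\theta\p_{\oth}\res A$ is half the supertrace of the matrix coefficient of $\p^{-1}$. It follows that $\int dZ\res[A,A']=0$ when the coefficients of $A$ or of $A'$ lie in $\CS$.

Define an anti-involution and a Lie algebra by
\[
A^\dagger=\Pi A^T\Pi,\qquad \GG=\{A: A^\dagger=-A\}=\{\Pi s: s^T=s\}.
\]
The symmetric monomials are $\p^{2n}$, $K\p^{2n}$, $D\p^{2n+1}$ and $\oD\p^{2n+1}$; the others are antisymmetric. Only symmetric monomials occur in the leading term of a symmetric operator, and likewise for antisymmetric ones.

\begin{lemma}\label{l:split}
We have $\GG=\GG_+\oplus\GG_-$, where $\GG_+$ and $\GG_-$ are the subalgebras of differential operators and of operators of order $\le0$. The projections are $A\mapsto A_\pm$. For $A=\Pi s\in\GG$ we have $\res A=s_+(1)$, and there are differential operators $q,\bar q$ with
\begin{equation}\label{qq}
\Pi A_+=D\bar q+\oD q=\bar q^TD+q^T\oD,\qquad A_+=\oD q-D\bar q .
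\end{equation}
\end{lemma}
\begin{proof}
The operator $s'=s_+-s_+(1)$ is symmetric and kills $1$. So it can be written as $\bar q^TD+q^T\oD$, and by transposition it equals $D\bar q+\oD q$. Thus $\Pi s'=\oD q-D\bar q$ is differential. The symmetric operator $s_-$ has no $\Pi$-term. Therefore $\Pi(s-s')$ equals $s_+(1)\Pi$ plus terms of negative order, and is $A_-$. Finally, no nonzero multiplication operator lies in $\GG$.
\end{proof}

\subsection{The twisted loop superalgebra}
The operators with $z$-independent coefficients form the loop superalgebra $gl(2|2)((\p^{-1}))$, and $\p^\dagger=-\p$. Its intersections with $\GG$ and $\GG_\pm$ are denoted by $\g$ and $\g_\pm$. Let $\gf\subset\g$ consist of the Laurent polynomials in $\p$. Then
\begin{equation}\label{dec}
gl(2|2)[\p^{\pm1}]=\gf\oplus\p\,\gf .
\end{equation}
If $x\in\g_+$, then also $\Pi x\Pi=-x^T\in\g_+$. By \eqref{qq} the transpose of an element of $\g_+$ kills $1$. Hence $x(1)=0$ for all $x\in\g_+$.

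Give $\p$ and $J$ dimension $1$, and $\theta,\oth$ dimension $-\half$. A homogeneous basis of $\g_\pm$ is labelled by the leading term $f\mathsf m$ of $\Pi x$. Here $f\in\{1,\theta,\oth,\theta\oth\}$, and $\mathsf m$ is a symmetric monomial, of order $\ge1$ for $\g_+$ and of order $\le0$ for $\g_-$. So $\g_\pm$ splits into \emph{layers} $n=0,1,\dots$ of sixteen elements:
\begin{equation}\label{layers}
\begin{array}{l|ccccc}
\pm\,\text{dimension}&2n&2n+\frac12&2n+1&2n+\frac32&2n+2\\ \hline
\text{number}&1&4&6&4&1
\end{array}
\end{equation}
Multiplication by $\p^2$ shifts the leading terms by one layer. Hence the first layer of $\g_+$ is a basis of $\g_+$ over $\mathbb R[\p^2]$, and of $\gf$ over $\mathbb R[\p^{\pm2}]$.

The form $\langle x,y\rangle=\p_\theta\p_{\oth}\res(xy\p^{-1})$ is half the supertrace of the $\p^0$-coefficient of $xy$. It is invariant, it pairs opposite dimensions, and it is preserved by $\dagger$. So it is nondegenerate on $\g$. The subalgebra $\g_-$ is isotropic, by counting orders.

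By \eqref{layers}, $\g_+=\mathbb Rh\oplus\g^{>0}$ and $\g_-=\mathbb R\Pi\oplus\g^{<0}$, where superscripts indicate dimension. Hence $\langle h,\Pi\rangle\ne0$, and $\g_+$ is dual to $\g_-$. Choose $\gamma$ so that $h-\gamma\Pi$ is isotropic, and put $\g_+'=\mathbb R(h-\gamma\Pi)\oplus\g^{>0}$. Then $(\g,\g_+',\g_-)$ is a Manin triple.

\section{The $N=2$ $\alpha=1$ Supersymmetric KdV-equation}
\subsection{Conservation laws and nonlocal variables}
The Lax operator \cite{Pop} is $L=\Pi M=\p+\Pi J\in\GG$. Define an operator $W$ of order $0$ by
\begin{equation}\label{W}
W_z=-\Pi JW,\qquad W\to1\quad(z\to-\infty).
\end{equation}
At each order this is a linear equation with integrating factors $e^{\pm P}$ and a source in $\CS$. So $W$ exists, is unique, and has coefficients in $\CO$. Those of $W-1$ expand in $\CN$. From \eqref{W} we get $(W^\dagger W)_z=0$, and therefore
\[
W^\dagger=W^{-1},\qquad L=W\p W^{-1}.
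\]

The coefficients of $W$ are our nonlocal variables. For example, the leading term is $\cosh P-(\sinh P)\Pi$. The coefficient of $\oD\p^{-1}$ is $-e^{-P}Q-e^PDP$, where $Q_z=e^{2P}DJ$. These $P$ and $Q$ are the variables $P_0$ and $Q_{1/2}$ of \cite{SK}.

The limit $T=W|_{z=+\infty}$ lies in the group
\[
\CG=\{e^{-p\Pi}e^{\tau}:\ \tau\in\g^{<0}\},
\]
whose Lie algebra is $\g_-$. Here $p=\int J|_{\theta=\oth=0}\,dz$. We call $p$ and the homogeneous coordinates of $\tau$ the \emph{Hamiltonians}. They belong to $\CI$, and we shall see that they are conserved. They come in the layers \eqref{layers}. For $n=0,1$ these are the dimensions found in \cite{SK}.

\subsection{Local and nonlocal symmetries}
For $x\in\g_+$ put $A=WxW^{-1}\in\GG$, and define
\[
V_x=(\res A)_z,\qquad g_x=\res(AM^{-1}),\qquad \delta_x=\delta_{V_x}.
\]

\begin{proposition}\label{p:V}
For $x,y\in\g_+$ the following hold.
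\begin{itemize}
\item[(a)] $V_x=-(A_+^TM+MA_+)$ and $\delta_xW=-A_-W$.
\item[(b)] $[V_x,V_y]=-V_{[x,y]}$.
\item[(c)] $V_x=(\Pi x\Pi)J+O(J^2)$.
\item[(d)] $V_x=J_2g_x$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Since $[A,L]=0$ and $A_+\in\GG$,
\[
-(A_+^TM+MA_+)=\Pi[A_+,L]=\Pi\bigl((A_-)_z-[A_-,\Pi J]\bigr).
\]
The left side is differential. The right side is $(\res A)_z$ plus terms of negative order. So both equal $V_x$. It follows that $W'=-A_-W$ satisfies $W'_z+\Pi JW'=-\Pi V_xW$, which is the linearization of \eqref{W}. Also $W'$ vanishes at $-\infty$, because $x_-=0$. Hence $W'=\delta_xW$.

(b) Let $B=WyW^{-1}$. Then $\delta_xB=-[A_-,B]$, and so
\[
([\delta_x,\delta_y]W)W^{-1}=\bigl([A_-,B]+[A,B_-]-[A_-,B_-]\bigr)_-=[A,B]_-.
\]

(c) We have $W=1-\Pi P+O(J^2)$. Thus $\Pi A=\Pi x+\Pi x\Pi P-Px+O(J^2)$. Now use Lemma \ref{l:split} and $x(1)=0$.

(d) The operator $S=AM^{-1}=AL^{-1}\Pi$ is antisymmetric. Put $g=g_x$. Then $S_--\half(g\Pi+\Pi g)$ is antisymmetric of negative order, so it has the form $c\p^{-1}$ plus terms of order less than $-1$. Its product with $M$ has no differential part. By \eqref{leib},
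\[
(\Pi gK)_+=g\p-g_z-2(Dg)\oD-2(\oD g)D .
\]
Therefore $A_+=(SM)_+=S_+M+\Gamma_g-\half g_z$. Insert this in (a). The terms with $S_+$ cancel, and \eqref{cov} gives $J_2g$.
\end{proof}

The fields $V_{\p^{2n+1}}=(\res L^{2n+1})_z$ are the local Lax flows, in the form given in \cite{SK1}. In particular $g_{\p^3}=2KJ+J^2$, and $V_{\p^3}$ is the right-hand side of \eqref{kdv}. By (b), every $V_x$ is a symmetry of the whole hierarchy. Part (a) gives its action on all nonlocal variables. At $z=+\infty$ it yields
\begin{equation}\label{dT}
\delta_xT=-(TxT^{-1})_-T .
\end{equation}
This vanishes for $x=\p^{2n+1}$, so the Hamiltonians are conserved.

\subsection{Recursion operator and its factorization}
The operator of \cite{KS,SK} is $\CR=J_2J_0^{-1}$, where
\[
J_0^{-1}=\Pi+\p^{-1}J_2\p^{-1}+\half\bar f^{T}\p^{-1}f-\half f^T\p^{-1}\bar f,
\]
\[
f=e^{2P}\bigl(D+2(DJ)\p^{-1}\bigr),\qquad \bar f=e^{-2P}\bigl(\oD-2(\oD J)\p^{-1}\bigr).
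\]
For $Y\in\CS$, define elements of $\CO_0$ by
\begin{equation}\label{chain}
\begin{gathered}
X_z=Y,\qquad H=MX,\qquad (\p+2J)\kappa=DH,\qquad(\p-2J)\ok=-\oD H,\\
\zeta=-\oD\kappa-D\ok,\qquad G_z=2M\zeta .
\end{gathered}
\end{equation}
Then $\p^{-1}fY=e^{2P}(2\kappa-DX)$ and $\p^{-1}\bar fY=e^{-2P}(2\ok-\oD X)$. Substitution gives
\[
(J_0^{-1}Y)_z=H_z+(D\ok-\oD\kappa)_z+2(\oD J)\kappa+2(DJ)\ok .
\]
On the other hand, $K\zeta=(D\ok-\oD\kappa)_z$ and
\[
H_z=-\oD DH-D\oD H=K\zeta+2J\zeta-2(\oD J)\kappa-2(DJ)\ok.
\]
So $J_0^{-1}Y=G$. We have obtained the factorization
\begin{equation}\label{fact}
J_0^{-1}=2\p^{-1}M\bigl[D(\p-2J)^{-1}\oD-\oD(\p+2J)^{-1}D\bigr]M\p^{-1}.
\end{equation}
In particular $\CR$ preserves $\CS$ and $\CN$. Since $\CR=\p^2+O(J)$, it is invertible on $\CN$.

To prove the recursion property we write the Lax problem in local form. Let $Du=0$ and $\oD v=0$, and put $\psi=u+v$ and $\varphi=v-u$. The problem is
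\begin{equation}\label{lin}
\ell(u,v):=M\psi-\lambda\varphi=(\p+J-\lambda)v-(\p-J-\lambda)u=0.
\end{equation}
With $w=(\p-J-\lambda)u$, $\xi=Dv$ and $\ox=\oD u$, it gives
\begin{equation}\label{sys}
\begin{aligned}
u_z&=w+(\lambda+J)u,& \xi_z&=(\lambda-J)\xi-(DJ)\psi,\\
v_z&=w+(\lambda-J)v,& \ox_z&=(\lambda+J)\ox+(\oD J)\psi,
\end{aligned}
\end{equation}
together with $Dw=-(DJ)u$, $\oD w=(\oD J)v$, $D\ox=-u_z$ and $\oD\xi=-v_z$. So $\Psi=(u,v,w,\xi,\ox)^T$ satisfies $\Psi_z=(\lambda\Delta+U)\Psi$, where $\Delta=\operatorname{diag}(1,1,0,1,1)$ and $U$ is independent of $\lambda$. At $\theta=\oth=0$ this system is equivalent to \eqref{lin}. Hence a linear form in $\Psi$ that vanishes on all solutions is zero.

Let $Y$ be an $\CS$-valued vector field, polynomial in $\lambda$. A \emph{lift} of $Y$ is a pair $b=(b_u,b_v)$ of linear forms in $\Psi$, with coefficients in $\CO[\lambda]$, such that
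\[
Db_u=\oD b_v=0,\qquad \ell(b_u,b_v)+Y\psi=0 .
\]
This says that $\delta J=Y$, $\delta u=b_u$, $\delta v=b_v$ preserves \eqref{lin}. So the commutator of two lifts is a lift of the commutator. A lift is \emph{decaying} if its coefficients lie in $\CO_0[\lambda]$.

\begin{lemma}\label{l:rigid}
If $Y$ is independent of $\lambda$ and has a decaying lift, then $Y=0$.
\end{lemma}
\begin{proof}
The lift gives $\delta\Psi=B\Psi$, where $B$ has entries in $\CO_0[\lambda]$ and
\[
\delta_YU=B_z+[B,\lambda\Delta+U].
\]
Let $B_n\lambda^n$ be the top term of $B$. Then $[B_n,\Delta]=0$. If $n\ge1$, the block-diagonal part of the $\lambda^n$-terms reads $(B_n)_z+[B_n,U^{\rm diag}]=0$. As $U^{\rm diag}$ has entries in $\CS$, this forces $B_n=0$. So $B$ is independent of $\lambda$, and $b_u,b_v$ do not contain $w$.

Write $b_u=cu+c_1v+c_2\xi+c_3\ox$. The coefficient of $w$ in $Db_u=0$ gives $c_3=0$. In the same way, $b_v$ does not contain $\xi$. The coefficient of $\xi$ in $\ell(b)+Y\psi=0$ then gives $(\p-2J)c_2=0$, so $c_2=0$. The coefficient of $\xi$ in $Db_u$ gives $c_1=0$. Thus $b_u=cu$, and likewise $b_v=\bar cv$. Now
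\[
(\bar c-c)w+(\bar c_z+Y)v+(Y-c_z)u=0,
\]
which gives $Y=0$.
\end{proof}

\begin{proposition}\label{p:R}
For every $x\in\g_+$ and every vector field $Y$, we have $[V_x,\CR Y]=\CR[V_x,Y]$.
\end{proposition}
\begin{proof}
With \eqref{qq}, put $b_u=-D\bar q\psi$ and $b_v=\oD q\psi$. Then $b_u+b_v=A_+\psi$ and $b_v-b_u=-A_+^T\varphi$. So $\ell(b)=(MA_++A_+^TM)\psi=-V_x\psi$, and $V_x$ has a lift. The limits of its coefficients at $-\infty$ do not depend on $J$.

Next, for any $Y\in\CS$ use \eqref{chain}, put $S_\pm=\zeta\pm\lambda X$, and set
\begin{equation}\label{b}
\begin{aligned}
b_u&=D\bigl[G\ox+(\oD S_+)\psi-S_+\ox-2\lambda\ok\varphi\bigr],\\
b_v&=\oD\bigl[G\xi-(DS_+)\psi+S_+\xi-2\lambda\kappa\varphi\bigr].
\end{aligned}
\end{equation}
In the Appendix we prove that
\begin{equation}\label{key}
\ell(b_u,b_v)=(\CR Y-\lambda^2Y)\psi .
\end{equation}
So $(\lambda^2-\CR)Y$ always has a decaying lift. Therefore
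\[
[V_x,(\lambda^2-\CR)Y]-(\lambda^2-\CR)[V_x,Y]
\]
has a decaying lift too. It is independent of $\lambda$, so it vanishes by Lemma \ref{l:rigid}. This is an operator identity applied to $Y$, and hence it also holds for $Y\in\CN$.
\end{proof}

\subsection{The complete algebra of symmetries}
\begin{theorem}\label{t:sym}
The map sending a symmetry $Y=yJ+O(J^2)\in\CN$ to $y$ is an anti-isomorphism from the Lie superalgebra of all symmetries onto $\gf$. It turns $\CR$ into multiplication by $\p^2$. In particular
\[
\CR V_x=V_{x\p^2},\qquad \CR^nJ_z=(\res L^{2n+1})_z\quad(n\ge0).
\]
The sixteen $V_x$ of the first layer form a basis of all symmetries over $\mathbb R[\CR,\CR^{-1}]$.
\end{theorem}
\begin{proof}
The term of lowest degree of a symmetry is killed by $E-\p^3$. By (N2) it is linear. So the map is injective, and it clearly reverses brackets. Let $\mathfrak s\subset gl(2|2)[\p^{\pm1}]$ be its image. It is graded by dimension, because \eqref{kdv} is homogeneous.

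By Proposition \ref{p:R}, $\CR^{\pm1}$ preserves symmetries, and it acts on linear parts as $\p^{\pm2}$. By Proposition \ref{p:V}(c), $\mathfrak s\supset\g_+$. Hence $\mathfrak s\supset\gf$. It remains to prove equality.

Suppose $\mathfrak s\ne\gf$. By \eqref{dec}, $\mathfrak a=\{x\in\gf:\p x\in\mathfrak s\}$ is a nonzero ideal of $\gf$, stable under $\p^{\pm2}$. So $\mathfrak a\oplus\p\mathfrak a$ is a nonzero ideal of $gl(2|2)[\p^{\pm1}]$, stable under $\p^{\pm1}$. Over a field, every nonzero ideal of $gl(2|2)$ contains the identity: it is either the centre or contains $sl(2|2)$. Clearing denominators, we find a nonzero scalar in $\mathfrak a\oplus\p\mathfrak a$, and hence one in $\mathfrak a$. The scalars in $\gf$ are odd in $\p$. By the grading, $\mathfrak s$ contains some $\p^{2n}$, and so it contains $1$.

Thus there is a symmetry $Y=J+O(J^2)$. Being unique, it is invariant under the mirror and under $(\theta,\oth)\to(-\theta,-\oth)$. So it is tangent to their common fixed set $J=-\frac16\theta\oth u$. On this set \eqref{kdv} becomes $u_t=u_{zzz}+(u^2)_z$.

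Write the restriction of $Y$ as $u+Y_2+Y_3+\cdots$, and put $r=\p^{-1}u$. In degree two the symmetry condition is $(\p^3-E)Y_2=-(u^2)_z$, so $Y_2=-\frac13r^2$. In degree three it is
\[
(\p^3-E)Y_3=\tfrac23(u_zr^2+ru^2).
\]
Hence the symbol of $Y_3$ is a nonzero multiple of
\[
\frac{k_1^2+k_2^2+k_3^2+k_1k_2+k_1k_3+k_2k_3}{k_1k_2k_3(k_1+k_2)(k_1+k_3)(k_2+k_3)} .
\]
Expand it in $k_1+k_2$ and $k_1+k_3$ at fixed $k_1\neq0$. On the line $k_2=k_3=-k_1$ the numerator equals $2k_1^2$. So the coefficient of $(k_1+k_2)^{-1}(k_1+k_3)^{-1}$ is nonzero. But the sets $\{1,2\}$ and $\{1,3\}$ are neither nested nor disjoint, so by (N1) this coefficient vanishes on $\CN_3$. This contradiction proves $\mathfrak s=\gf$.
\end{proof}

\begin{corollary}\label{c:loc}
Let $Y\ne0$ be a homogeneous symmetry that is a differential polynomial in the components of $J$, and whose linear part $y$ has dimension $d>1$. Then $d$ is an odd integer and $Y$ is a multiple of $(\res L^d)_z$.
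\end{corollary}
\begin{proof}
Operators in $\theta,\oth$ alone have dimension at most $1$, so $y$ is divisible by $\p$. Put $C(a,b)=(aKb+bKa)_z$. The quadratic part of the symmetry condition is
\[
\tfrac32\bigl(yC(a,b)-C(ya,b)-C(a,yb)\bigr)=(\p^3-E)Y_2(a,b).
\]
Take $a$ independent of $z$. Then $ya=0$. The right side vanishes as well, since $Y_2$ has a polynomial symbol. So $y$ commutes with $aK+(Ka)$.

Taking $a=1,\theta,\oth$ (the last two with odd constant factors), we see that $y$ commutes with $K$, $\theta$ and $\oth$. Commuting with $\theta,\oth$ means that $y$ contains no $\p_\theta,\p_{\oth}$. Commuting with $K$ then removes $\theta,\oth$, by \eqref{leib}. So $y=c\p^d$, and Theorem \ref{t:sym} finishes the proof.
\end{proof}

\subsection{The complete algebra of integrals}
By functions on $\CG$ we mean polynomials in the Hamiltonians and $e^{\pm p}$. For such a function $\Phi$, define $\nabla\Phi\in\g_+$ by
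\[
\tfrac{d}{dt}\Phi(Te^{t\eta})\big|_{t=0}=\langle\nabla\Phi,\eta\rangle,\qquad\eta\in\g_- .
\]
From \eqref{W} we get $(W^{-1}\delta W)_z=-W^{-1}\Pi\,\delta J\,W$. Integrating and using the trace property,
\[
\langle x,T^{-1}\delta T\rangle=-\int dZ\res\bigl(x\p^{-1}W^{-1}\Pi\,\delta J\,W\bigr)=-\int dZ\,g_x\,\delta J .
\]
With Proposition \ref{p:V}(d) this gives
\begin{equation}\label{grad}
\frac{\delta\Phi}{\delta J}=-g_{\nabla\Phi},\qquad J_2\frac{\delta\Phi}{\delta J}=-V_{\nabla\Phi}.
\end{equation}
These gradients do not decay, so $J_2$ is skew on them only up to a boundary term. We therefore use its skew part,
\[
\{\Phi,\Phi'\}=\frac12\int dZ\Bigl(\frac{\delta\Phi}{\delta J}J_2\frac{\delta\Phi'}{\delta J}-\frac{\delta\Phi'}{\delta J}J_2\frac{\delta\Phi}{\delta J}\Bigr).
\]

\begin{theorem}\label{t:int}
\textup{(a)} No nonzero function on $\CG$ vanishes on $T(J)$ for all $J$. In particular the Hamiltonians are algebraically independent.

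\textup{(b)} Every integral in $\CI$ agrees, up to any prescribed degree in $J$, with a polynomial in the Hamiltonians.

\textup{(c)} Put $\varrho(x,y)=\half(\langle x_+,y_-\rangle-\langle x_-,y_+\rangle)$. Then
\begin{equation}\label{PB}
\{\Phi,\Phi'\}=\varrho\bigl(T\,\nabla\Phi\,T^{-1},\;T\,\nabla\Phi'\,T^{-1}\bigr).
\end{equation}
This is the Poisson--Lie bracket on $\CG$ given by the Manin triple $(\g,\g'_+,\g_-)$. In particular it satisfies the Jacobi identity.
\end{theorem}
\begin{proof}
(a) Suppose $\Phi(T(J))=0$ for all compactly supported $J$. By \eqref{grad}, $V_{\nabla\Phi}=0$ at all such $J$. Take $J=J_1+tJ'$, with $J'$ supported to the left of $J_1$. To the left of the support of $J_1$, Proposition \ref{p:V}(c) gives
\[
0=V_{\nabla\Phi}=t\,\bigl(\Pi\,\nabla\Phi(T(J_1))\,\Pi\bigr)J'+O(t^2).
\]
Hence $\nabla\Phi(T(J_1))=0$. So the left-invariant derivatives of $\Phi$ satisfy the same hypothesis as $\Phi$. By iteration, all derivatives of $\Phi$ vanish at $T(0)=1$, and $\Phi=0$.

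(b) The lowest term $F\in\CI_n$ of an integral satisfies $EF=0$. It suffices to show that such an $F$ is the lowest term of a polynomial in the Hamiltonians, since we can then subtract and repeat.

\emph{Step 1: $F$ is a polynomial in elements of $\CI_1$ and $\CI_2$.} We use induction on $n$. Differentiate the iterated integrals, and rewrite each $\int_z^\infty$ as $\int_{-\infty}^\infty-\int_{-\infty}^z$. This gives a finite sum
\[
\delta F/\delta J=\sum c_i\,e_i,\qquad c_i\in\CI,\quad e_i\in\CN\ \text{or}\ e_i=e_i(\theta,\oth).
\]
We may take both families homogeneous and linearly independent.

Any relation $\sum c_i'e_i'=0$ of this form, with independent homogeneous $e_i'$, is trivial. To see this, insert $\varepsilon J'+J''$ with $J''$ supported to the right of $z$. The lowest order in $\varepsilon$ shows that the $c_i'$ attached to the $e_i'$ of lowest degree vanish on $J''$. By translation invariance they vanish identically, and we continue with the next degree.

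Now $EF=0$ implies $(E-\p^3)\,\delta F/\delta J=0$, that is,
\[
\sum(Ec_i)\,e_i+\sum c_i\,(E-\p^3)e_i=0 .
\]
So the span of the $e_i$ is invariant under $E-\p^3$. Multiplication by a nonconstant polynomial has no nonzero finite-dimensional invariant subspace. By (N2), all $e_i$ therefore have degree at most $1$, and then $Ec_i=0$. Euler's formula $nF=\sum c_i\int dZ\,Je_i$ completes the induction.

\emph{Step 2: the cases $n=1,2$.} The space $\CI_1$ is spanned by the components of $\int J\,dz$, and $T=1-\Pi\int J\,dz+O(J^2)$. This settles $n=1$.

For $F\in\CI_2$, the gradient is $\sigma J$ plus a $z$-independent term, where $\sigma^T=\sigma$ and $\p\sigma$ is differential. Then $x=\half\p\sigma K$ lies in $\g_+$, and at $J=0$ we have $g_x=\half\res(\p\sigma)=0$. Let $\Phi$ be the linear combination of Hamiltonians with $\nabla\Phi(1)=-x$. By \eqref{grad}, $\Phi=\Phi_2+O(J^3)$ with $\Phi_2\in\CI_2$, and
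\[
\half K\p\,\frac{\delta\Phi_2}{\delta J}=(\Pi x\Pi)J=\half K\p\,\sigma J .
\]
So the gradient of $\Phi_2-F$ is killed by $K\p$, hence by $\p^3$. Being bounded, it is independent of $z$. By Euler's formula, $\Phi_2-F$ is a polynomial in elements of $\CI_1$.

(c) Put $x=T\,\nabla\Phi\,T^{-1}$ and $y=T\,\nabla\Phi'\,T^{-1}$. By \eqref{grad} and \eqref{dT},
\[
\int dZ\,\frac{\delta\Phi}{\delta J}J_2\frac{\delta\Phi'}{\delta J}=-\delta_{\nabla\Phi'}\Phi=\langle x,y_-\rangle=\langle x_+,y_-\rangle .
\]
Taking the skew part gives \eqref{PB}.

Let $c,c'$ be the coefficients of $h$ in $x,y$. If we replace the splitting $\g_+\oplus\g_-$ by $\g'_+\oplus\g_-$, then $\langle x_+,y_-\rangle$ changes by $cc'\gamma\langle h,\Pi\rangle$. This is symmetric, so $\varrho$ is unchanged. Thus $\varrho$ is the skew $r$-matrix of the Manin triple. Since $\varrho(\nabla\Phi,\nabla\Phi')=0$, formula \eqref{PB} can be written as
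\[
\varrho(\operatorname{Ad}_T\nabla\Phi,\operatorname{Ad}_T\nabla\Phi')-\varrho(\nabla\Phi,\nabla\Phi').
\]
This expression does not change when elements of $\g_-$ are added to the gradients. It is the Sklyanin bracket, which for any Manin triple is a Poisson--Lie bracket on the groups of the two isotropic subalgebras \cite{Dr,STS}. All sums involved are finite, by the grading.
\end{proof}

\section{Conclusion}
The sixteen symmetries and the layers of sixteen integrals observed in \cite{SK} reflect the dimension of $gl(2|2)$, and the recursion operator is the shift in its twisted loop algebra. Within the classes $\CN$ and $\CI$ there are no further symmetries or integrals. This also answers the question raised in \cite{Mat}: infinite fermionic towers do exist for $\alpha=1$, but all their flows of dimension greater than one are nonlocal.

The symmetries $V_x$ and the Hamiltonians are defined for all Schwartz fields. The remaining symmetries, obtained with $\CR^{-1}$, are only formal series. Symmetries and integrals depending explicitly on $z$ or $t$ have not been classified here.

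\section{Appendix: Proof of the Intertwining Identity}
We prove \eqref{key}. Put $a=D\ok$ and $\bar a=-\oD\kappa$, so that $\zeta=\bar a-a$. We use $M\psi=\lambda\varphi$, $K\psi=\varphi_z$, $K\varphi=\psi_z$, $D\psi=D\varphi=\xi$ and $\oD\psi=-\oD\varphi=\ox$. Expanding \eqref{b}, with $MS_+=\half G_z+\lambda H$, gives
\[
b_u+b_v=-(\Gamma_G-\half G_z)\psi+\lambda\Sigma,\qquad b_v-b_u=-\Gamma_G\varphi+\Sigma',
\]
where
\begin{align*}
\Sigma&=H\psi+S_-\varphi+2(\ok\xi-\kappa\ox),\\
\Sigma'&=(S_+)_z\psi-S_+\psi_z+2(DS_+)\ox+2(\oD S_+)\xi+2\lambda(a+\bar a)\varphi-2\lambda(\kappa\ox+\ok\xi).
\end{align*}
By \eqref{cov},
\[
\ell(b_u,b_v)=(J_2G)\psi+\lambda\,\Theta,\qquad \Theta=M\Sigma-\Sigma'-(M\zeta)\varphi .
\]
From \eqref{leib}, \eqref{chain} and \eqref{sys} we find
\begin{align*}
M(H\psi)&=(KH)\psi+\lambda H\varphi+2(DH)\ox-2(\oD H)\xi,\\
M(S_-\varphi)&=(M\zeta-\lambda H)\varphi+S_-\psi_z-2(DS_-)\ox-2(\oD S_-)\xi,\\
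M(\ok\xi)&=(2\oD\zeta+\oD H-\lambda\ok)\xi+\ok(DJ)\psi+2av_z,\\
M(\kappa\ox)&=(-2D\zeta+DH+\lambda\kappa)\ox+\kappa(\oD J)\psi+2\bar au_z .
\end{align*}
Since $S_++S_-=2\zeta$, all terms with $\xi$ and $\ox$ cancel in $\Theta$. Moreover,
\[
2\zeta\psi_z+4av_z-4\bar au_z=2(a+\bar a)\varphi_z=2(a+\bar a)(\lambda\varphi-J\psi).
\]
What remains is
\[
\Theta=\bigl(KH-\zeta_z-2J(a+\bar a)+2\ok\,DJ-2\kappa\,\oD J-\lambda Y\bigr)\psi .
\]
Finally,
\[
KH=-D(\p-2J)\ok-\oD(\p+2J)\kappa=\zeta_z+2J(a+\bar a)-2\ok\,DJ+2\kappa\,\oD J .
\]
So $\Theta=-\lambda Y\psi$. As $J_2G=\CR Y$, this proves \eqref{key}.

\end{document}
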